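\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\HH{\mathcal{H}}
\def\CC{\mathcal{C}}
\def\KK{\mathcal{K}}
\def\GG{\mathcal{G}}
\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\dd{{\rm d}}
\def\ii{{\rm i}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Waves with time-periodic damping]
{Stability and lack of stability\\ for waves with time-periodic damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the wave equation
$$u_{tt}-\Delta u+a(t,x)u_t=0$$
in a bounded domain of $\R^d$, with a damping that is periodic in time and lies above a fixed nontrivial function $a_0(x)\geq0$. When $a$ does not depend on $t$, the energy of every solution tends to zero. We prove that this classical theorem remains true in the plane if $a$ is of class $C^2$ in time, and that it is false for H\"older continuous $a$ in every dimension $d\geq2$. In fact, adding an arbitrarily small nonnegative periodic term to a stabilizing damping can allow a solution to keep almost all of its energy forever.
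\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\Omega\subset\R^d$ be a bounded connected open set, and let $T>0$. This paper deals with the Dirichlet problem
\begin{equation}
\label{EQ}
\begin{cases}
u_{tt}-\Delta u+a(t,x)u_t=0,\\
u|_{\partial\Omega}=0,
\end{cases}
\end{equation}
where the damping $a\in L^\infty(\R\times\Omega)$ satisfies
\begin{equation}
\label{HYP}
a(t+T,x)=a(t,x),\qquad a(t,x)\geq a_0(x)\geq0,
\end{equation}
for some nonzero $a_0\in L^\infty(\Omega)$. The energy
$$E(t)=\frac12\int_\Omega\big(u_t^2+|\nabla u|^2\big)\,\dd x$$
is nonincreasing. The equation is called {\it stable} if $E(t)\to0$ for every solution of finite energy.

When $a=a_0$, stability holds with no geometric assumption. This is a classical application of the invariance principle \cite{DAF,H85}, made quantitative by Lebeau \cite{LEB}. Our question is whether \eqref{HYP} is enough for stability as well. To our knowledge, it has remained unanswered.

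The existing results are of three kinds. If all rays are uniformly damped, the energy decays exponentially: see \cite{LLTT} for periodic dampings and \cite{KLE} for general ones. If the undamped flow is itself $T$-periodic, every solution approaches a periodic one \cite{PS}. Outside these situations, the available arguments for localized time-dependent or nonmonotone dampings give only {\it weak} convergence to zero \cite{HST,H01,SLE}. What is missing is the precompactness of the orbits, a long-standing obstacle for nonautonomous wave equations (see \cite[\S1]{H15} for the forced nonlinear case). It is also known that oscillations of a damping $a(t)$ can slow down the decay \cite{GG}.

\smallskip
The answer depends on the regularity of the damping. On the positive side, we have the following result, valid for every planar domain and every period.

\begin{thmA}
Let $d=2$, let \eqref{HYP} hold, and let $a$, $a_t$, $a_{tt}$ be continuous on $\R\times\overline\Omega$. Then \eqref{EQ} is stable.
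\end{thmA}

Our main result goes in the opposite direction. Write $x=(s,y,z)\in\R\times\R\times\R^{d-2}$, the variable $z$ being absent if $d=2$. Suppose that, for some $\ell,\varrho>0$,
\begin{equation}
\label{CYL}
\CC=(0,\ell)\times B_\varrho\subset\Omega,\qquad \{0,\ell\}\times B_\varrho\subset\partial\Omega,
\end{equation}
where $B_\varrho\subset\R^{d-1}$ is the open ball of radius $\varrho$ about the origin.

\begin{thmB}
Let $d\geq2$ and let \eqref{CYL} hold. Assume that $T/\ell$ is irrational and is not a Liouville number. Let $a_0\geq0$ be bounded, with
$$a_0(x)\leq C|y|^\kappa\quad\text{in }\CC$$
for some $C,\kappa>0$. Then, for every $\eps\in(0,1)$, there is a $T$-periodic H\"older continuous function $b(t,x)$, with $0\leq b\leq\eps$, such that \eqref{EQ} with $a=a_0+b$ has a solution with data in $C_c^\infty(\Omega)$ satisfying
$$E(t)\geq(1-\eps)E(0)>0,\quad\forall t\geq0.$$
\end{thmB}

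\begin{remark}
Condition \eqref{CYL} holds for boxes, for the stadium, and for smooth convex domains with two flat parallel pieces of boundary facing each other. Almost every period is allowed. The function $a_0$ may be smooth and positive almost everywhere, e.g.\ $a_0=y^2$.
\end{remark}

On flat tori the construction gives a sharp criterion, and in dimension at least three it needs no assumption on the period.

\begin{thmC}
Consider the equation in \eqref{EQ} on $\T^d=\R^d/(2\pi\Z)^d$, and let $a_0\geq0$ be H\"older continuous and nonzero.
\begin{itemize}
\item[{\rm (i)}] Let $d=2$, and let $T$ lie outside a null set independent of $a_0$. The equation is stable for all $T$-periodic H\"older continuous $a\geq a_0$ if and only if every geodesic meets $\{a_0>0\}$.
\smallskip
\item[{\rm (ii)}] Let $d\geq3$, and let $a_0$ vanish on $\{x_d=0\}$. Then the conclusion of Theorem~B holds for every $T>0$.
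\end{itemize}
\end{thmC}

The H\"older exponent of $b$ is small. We do not determine the exact regularity threshold in the plane, nor whether Theorem~A extends to $d\geq3$.

\smallskip
Theorem~B rests on the following mechanism. A damping confined to a thin layer around the nodal set $\{u_t=0\}$ exerts a force that is much larger than the power it dissipates. Thus friction can steer a wave almost for free, much as frequent measurements steer a quantum state \cite{AV}. We show that such forces can produce any energy-preserving exchange among sufficiently many plane waves. This lets us compress a wave packet indefinitely while it approaches a ray bouncing between the two ends of $\CC$. The packet shrinks so fast that it almost never meets its own translates by multiples of $T$. Hence the damping that steers it can be made periodic.

\subsection*{Plan of the paper}
Notation and a comparison lemma are found in \S\ref{S2}. Weak convergence is recalled in \S\ref{S3}, and Theorem~A is proved in \S\ref{S4}. The forces, the packet and the approximate solution are built in \S\ref{S5}, \S\ref{S6} and \S\ref{S7}. Theorems~B and~C are proved in \S\ref{S8} and \S\ref{S9}.

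\section{Functional Setting}
\label{S2}

\noindent
We write $\square=\partial_t^2-\Delta$, and $\|\cdot\|$ for the $L^2$ norm. The energy space is
$$\HH=H_0^1(\Omega)\times L^2(\Omega),\qquad\|(u,v)\|_\HH^2=\|\nabla u\|^2+\|v\|^2.$$
The operator $L(u,v)=(v,\Delta u)$ is skew-adjoint on $\HH$, and the damping is a bounded perturbation of it. So, for $f\in L^1_{\rm loc}(\R;L^2(\Omega))$, the equation $\square u+au_t=f$ is well posed in $\HH$, and $U=(u,u_t)$ satisfies
\begin{equation}
\label{EN}
\frac12\frac{\dd}{\dd t}\|U\|_\HH^2=-\int_\Omega au_t^2\,\dd x+\int_\Omega fu_t\,\dd x.
\end{equation}
In particular, every solution of \eqref{EQ} has
\begin{equation}
\label{DISS}
\int_0^\infty\!\!\int_\Omega au_t^2\,\dd x\,\dd t<\infty.
\end{equation}
Throughout the paper $0/0=0$, and $\varphi\in C_c^\infty(-2,2)$ is a fixed function with $0\leq\varphi\leq1$ and $\varphi=1$ on $[-1,1]$.

\begin{lemma}
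\label{COMP}
Let $W$ be a finite energy solution of $\square W=f+r$ for $t\geq t_0$, where $f,r\in L^1_{\rm loc}(\R;L^2(\Omega))$. Let $u$ be the solution of \eqref{EQ} with the same data at $t_0$. Then, for all $t\geq t_0$,
$$\|(W,W_t)-(u,u_t)\|_\HH\leq\bigg(\int_{t_0}^\infty\!\!\int_\Omega\Big(aW_t^2+\frac{f^2}a\Big)\dd x\,\dd t\bigg)^{\frac12}+2\int_{t_0}^\infty\|r\|\,\dd t.$$
\end{lemma}

\begin{proof}
The difference $e=W-u$ solves $\square e+ae_t=f+aW_t+r$. By \eqref{EN} and the Young inequality,
$$\frac{\dd}{\dd t}\|(e,e_t)\|_\HH^2\leq\int_\Omega\Big(aW_t^2+\frac{f^2}a\Big)\dd x+2\|r\|\,\|(e,e_t)\|_\HH.$$
Integrate in time, and solve the resulting quadratic inequality for the maximum of $\|(e,e_t)\|_\HH$ over $[t_0,t]$.
\end{proof}

Note that no relation between the signs of $f$ and $W_t$ is required.

\section{Weak Stability}
\label{S3}

\noindent
The next two facts are standard (cf.\ \cite{H01}). We include the short proofs.

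\begin{lemma}
\label{UC}
A finite energy solution of $\square u=0$ such that $a_0u_t=0$ for $t>0$ is zero.
\end{lemma}

\begin{proof}
The function $u_t$ is almost periodic with values in $L^2(\Omega)$. Each of its Bohr coefficients lies in a Dirichlet eigenspace, hence is real analytic in $\Omega$. It also vanishes on the set $\{a_0>0\}$, which has positive measure. Thus $u_t=0$, and so $u=0$.
\end{proof}

\begin{proposition}
\label{WEAK}
Under \eqref{HYP}, every solution of \eqref{EQ} tends weakly to zero in $\HH$.
\end{proposition}

\begin{proof}
Let $t_n\to\infty$ and $U(t_n)\rightharpoonup U_*$. By \eqref{DISS} and the Duhamel formula, $U(t_n+t)\rightharpoonup\e^{tL}U_*$ for every $t\geq0$. By \eqref{DISS} and weak lower semicontinuity, the limit satisfies the hypothesis of Lemma~\ref{UC}. Therefore $U_*=0$.
\end{proof}

\begin{remark}
It follows that the orbit of the solution in Theorem~B is not precompact if $a_0\neq0$. Moreover, the data whose energy tends to zero form a closed subspace of $\HH$. So, in that theorem, decay fails for an open dense set of data.
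\end{remark}

\section{Stability in the Plane}
\label{S4}

\noindent
In this section the hypotheses of Theorem~A are in force. We first bound the speed at which energy can move to high frequencies.

\begin{lemma}
\label{GROW}
If $U(0)$ belongs to the domain of $L$, then $\|LU(t)\|_\HH^2={\rm o}(t)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
For such data $U$ is of class $C^1$ with values in $\HH$ (see \cite[\S6.1]{PAZ}), and $v=u_t$ is a finite energy solution of $\square v+av_t=-a_tv$. Set
$$G(t)=\|U'(t)\|_\HH^2,\qquad h=a_t^2/a.$$
Since $a\geq0$, the Glaeser inequality $a_t^2\leq2a\sup|a_{tt}|$ shows that $h$ is bounded. From \eqref{EN},
\begin{equation}
\label{GP}
G'\leq\frac12\int_\Omega hu_t^2\,\dd x,
\end{equation}
whence $G(t)\leq C(1+t)$. We claim that, as $R\to\infty$ through the integers,
\begin{equation}
\label{CLAIM}
\int_R^{2R}\!\!\int_\Omega hu_t^2\,\dd x\,\dd t={\rm o}(R).
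\end{equation}

Fix $\eps>0$. Choose $\delta\in(0,1)$ so that, for each $x$, the oscillation of $a_{tt}$ on time intervals of length $2\delta$ is at most $\eps/8$. For $0<\lambda\leq\delta\sqrt\eps/2$, let
$$\Sigma=\{(t,x):\,0<a\leq\lambda^2,\ h>\eps\}.$$
If $(t,x)\in\Sigma$, then $a_{tt}(\cdot,x)\geq\eps/8$ on $[t-\delta,t+\delta]$. Otherwise, $a_{tt}\leq\eps/4$ on the whole interval. Taking $\tau=\pm2\sqrt{a/\eps}$, with sign opposite to that of $a_t$, we would get
$$a(t+\tau,x)\leq a-|a_t\tau|+\frac\eps8\tau^2\leq a-2a+\frac a2<0.$$

On an interval where $a\geq0$ and $a_{tt}\geq\eps/8$, the set $\{a\leq\lambda^2\}$ has length at most $8\lambda/\sqrt\eps$. Hence, for each $x$, the section of $\Sigma$ meets any unit time interval $I$ in measure at most $C_\eps\lambda$. Besides,
$$\sup_Iu_t^2\leq\int_I\big(u_t^2+2|u_tu_{tt}|\big)\dd t$$
for almost every $x$, and $\|u_{tt}\|\leq CR^{1/2}$ on $[R,2R]$. Splitting the integral in \eqref{CLAIM} over $\{h\leq\eps\}$, $\Sigma$ and $\{a>\lambda^2\}$, we bound it by
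$$C\eps R+C_\eps\lambda R^{\frac32}+\frac C{\lambda^2}\int_R^\infty\!\!\int_\Omega au_t^2\,\dd x\,\dd t.$$
Take $\lambda=\mu R^{-1/2}$ and divide by $R$. Letting $R\to\infty$, then $\mu\to0$, then $\eps\to0$, and recalling \eqref{DISS}, we obtain \eqref{CLAIM}.

Summing over dyadic intervals in \eqref{GP} gives $G(t)={\rm o}(t)$. Since $LU-U'=(0,au_t)$ is bounded in $\HH$, the lemma follows.
\end{proof}

We now compare this bound with a lower bound on the spreading of a nondecaying solution. The latter comes from Guarneri's argument in quantum dynamics \cite{GUA,LAS}.

\begin{proof}[Proof of Theorem A]
Let $S:U(0)\mapsto U(T)$ be the period map, acting on the complexification of $\HH$. It is a contraction. By \eqref{EN} and Lemma~\ref{UC}, no nonzero vector keeps its norm under all powers of $S$. So $S$ is completely nonunitary. By a theorem of Sz.-Nagy and Foias \cite[Theorem II.6.4]{NF}, there is a unitary operator $\hat S$ on a larger Hilbert space, with absolutely continuous spectral measure, such that $S^j$ is the compression of $\hat S^j$ to $\HH$ for every $j\geq0$.

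By density, we may take $U(0)$ in the domain of $L$. Fix $\eps>0$. Using a spectral projection of $\hat S$, write $U(0)=U_1+U_2$, where $U_2$ has norm at most $\eps$ and $U_1$ has bounded spectral density. For any unit vector $\psi$, the squared modulus of the mixed density of $U_1$ and $\psi$ is at most the product of their two densities. Thus, by the Parseval identity,
$$\sum_{j\in\Z}|\langle\hat S^jU_1,\psi\rangle|^2\leq C_\eps.$$
Let $\Pi_n$ be the orthogonal projection of $\HH$, of rank $2n$, associated with the first $n$ Dirichlet eigenfunctions. Summing over an orthonormal basis of its range,
$$\frac1N\sum_{j=1}^N\|\Pi_nU(jT)\|_\HH^2\leq\frac{4C_\eps n}N+2\eps^2.$$
As $\Omega$ is contained in a square, its $n$-th eigenvalue is at least $n/C$. Hence, by Lemma~\ref{GROW},
$$\max_{1\leq j\leq N}\|(1-\Pi_n)U(jT)\|_\HH^2\leq\frac{{\rm o}(N)}n.$$
Choosing $n=\lceil\delta N\rceil$ and letting $N\to\infty$, we find
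$$\lim_{t\to\infty}\|U(t)\|_\HH^2\leq4C_\eps\delta+2\eps^2.$$
It remains to let $\delta\to0$ and then $\eps\to0$.
\end{proof}

\section{Forces on the Nodal Set}
\label{S5}

\noindent
We begin the proof of Theorem~B with a lemma on the torus $\T^N$ of phases $\theta=(\theta_1,\dots,\theta_N)$, endowed with the normalized measure. Call $c\in[0,1]^N$ {\it balanced} if
$$\sum_jc_j^2=1\qquad\text{and}\qquad\max_jc_j\leq\frac15\sum_jc_j.$$
For such $c$, we put
$$v=\sum_jc_j\cos\theta_j.$$
The symbol $M_j$ stands for the average over all the phases except $\theta_j$.

\begin{lemma}
\label{FORCE}
Let $c$ be balanced, $g\in\R^N$ and $0<\eta\leq\frac13$. There is a function $F$, linear in $g$ and smooth in $(\theta,c,\eta)$, such that:
\begin{itemize}
\item[{\rm (i)}] $F=0$ where $|v|\geq\eta$;
\smallskip
\item[{\rm (ii)}] if $c\cdot g=0$, then $M_jF=g_j\cos\theta_j$ for every $j$;
\smallskip
\item[{\rm (iii)}] the derivatives of $F$ of order $n\geq0$ in $(\theta,c,\eta)$ are bounded by $C_{n,N}|g|\eta^{-1-2n}$.
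\end{itemize}
Inserting an index $j$ with $c_j=g_j=0$ does not change $F$.
\end{lemma}

\begin{proof}
Fix $i\neq j$, and let $\mu_{ij}$ be the average of $\eta^{-1}\varphi(2v/\eta)$ over the phases $\theta_l$ with $l\neq i,j$. It depends on $(\theta_i,\theta_j)$ only through
$$v_{ij}=c_i\cos\theta_i+c_j\cos\theta_j.$$
We first check that $\mu_{ij}$ has a positive lower bound depending only on $N$. Since $c$ is balanced, the number $\tau=-v_{ij}/\sum_{l\neq i,j}c_l$ lies in $[-\frac23,\frac23]$, and
$$v=\sum_{l\neq i,j}c_l(\cos\theta_l-\tau).$$
Let $c_h$ be the largest coefficient in this sum. If $|\cos\theta_l-\tau|\leq1/(6N)$ for all $l\neq i,j,h$, then $v=c_h(\cos\theta_h-\tau')$, where $|\tau'|\leq\frac56$ and $\tau'$ is independent of $\theta_h$. If also $|\cos\theta_h-\tau'|\leq\eta/2$, then $|v|\leq\eta/2$. The law of $\cos\theta_l$ has density at least $1/\pi$ on $(-1,1)$. So these conditions hold on a set of measure at least $(3\pi N)^{-N}\eta$, which gives the lower bound.

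Define
\begin{align*}
K_{ij}&=\frac{\varphi(2v/\eta)}{\eta\,\mu_{ij}},\\
F_{ij}&=2K_{ij}\big(c_j\sin^2\theta_j\cos\theta_i-c_i\sin^2\theta_i\cos\theta_j\big).
\end{align*}
The average of $K_{ij}$ over the phases $\theta_l$ with $l\neq i,j$ is $1$. Consequently,
$$M_iF_{ij}=c_j\cos\theta_i,\qquad M_jF_{ij}=-c_i\cos\theta_j.$$
The vector field
$$c_j\sin\theta_j\,\partial_{\theta_i}-c_i\sin\theta_i\,\partial_{\theta_j}$$
is divergence free and annihilates $v_{ij}$, hence also $K_{ij}$. It maps $2K_{ij}\sin\theta_i\sin\theta_j$ to $F_{ij}$. Therefore $F_{ij}$ has zero average in $(\theta_i,\theta_j)$, and $M_lF_{ij}=0$ for $l\neq i,j$.

Finally, set
$$F=\sum_{i<j}(g_ic_j-g_jc_i)F_{ij}.$$
Then
$$M_iF=\sum_j(g_ic_j-g_jc_i)c_j\cos\theta_i=\big(g_i-c_i\,(c\cdot g)\big)\cos\theta_i,$$
which is (ii). Property (i) and the last assertion are read off the formula. The derivatives of order $n$ of $\eta^{-1}\varphi(2v/\eta)$ and of $\mu_{ij}$ are $O(\eta^{-1-n})$. By the lower bound, those of $1/\mu_{ij}$ are $O(\eta^{-2n})$, and (iii) follows.
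\end{proof}

\section{A Shrinking Wave Packet}
\label{S6}

\noindent
In this section and the next we work in $\R^d$. We fix $q\geq2$ and $\varrho>0$, and all statements refer to $t\geq t_*$, with $t_*$ sufficiently large. The notation $X\approx Y$ means that $X/Y$ lies between two positive constants. Vectors of the $(s,y)$-plane are regarded as vectors of $\R^d$ when needed, and $e_1=(1,0)$.

\subsection{Directions}
Let $\zeta\in C_c^\infty(-1,11)$ satisfy $0\leq\zeta\leq1$ and $\zeta=1$ on $[0,10]$. For $j\geq1$, set
$$\beta_j=2^{-qj},\qquad V_j=(\cos\beta_j,-\sin\beta_j),\qquad
p_j(t)=\frac{\zeta(\log_2t-j)^2}{\sum_l\zeta(\log_2t-l)^2}.$$
The weight $p_j(t)$ vanishes unless $j$ belongs to
$$I(t)=\{j:\,-1\leq\log_2t-j\leq11\}.$$
This set consists of at most $13$ consecutive integers, for which $2^j\approx t$. At least $10$ consecutive ones are {\it full}, in the sense that $\zeta(\log_2t-j)=1$. We introduce
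$$\bar V=\sum_jp_jV_j,\qquad D={\rm diag}(t^{2q},t^q),$$
and
$$Y_j=D(V_j-\bar V),\qquad Q=\sum_jp_j\,Y_j\otimes Y_j.$$
For $j\in I(t)$ we have $t^q\beta_j\approx1$ and
$$D(V_j-e_1)=-\big(\tfrac12(t^q\beta_j)^2,\,t^q\beta_j\big)+O(t^{-2q}).$$
Up to the error term, three consecutive full indices give three uniformly separated points on a bounded arc of a parabola, each with weight at least $\frac1{13}$. Thus the covariance matrix $Q$ is uniformly positive definite. It follows that $\sqrt{p_j}$, $Y_j$ (for $j\in I(t)$) and $Q^{-1}$ are bounded, and remain so after repeated application of $t\partial_t$.

\subsection{The envelope}
The center of the packet is
$$X(t)=te_1+\int_t^\infty\big(e_1-\bar V(\tau)\big)\dd\tau,\qquad X'=\bar V.$$
We use the rescaled variable and the moving region
$$\xi=t^{-\frac9{10}}D\big((s,y)-X(t)\big),\qquad P(t)=\{x:\,|\xi|\leq1,\ |z|\leq\varrho/2\}.$$
The Jacobian of $x\mapsto(\xi,z)$ is $J=t^{3q-9/5}$. The second component of $X$ is comparable to $t^{1-q}$, and the first is $t+O(t^{1-2q})$. Therefore
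\begin{equation}
\label{LOC}
y\approx t^{1-q},\qquad|s-t|\leq Ct^{1-2q},\qquad\forall x\in P(t).
\end{equation}
With $D_0={\rm diag}(2q-\frac9{10},q-\frac9{10})$, every plane vector $V$ satisfies
\begin{equation}
\label{XI}
(\partial_t+V\cdot\nabla)\xi=t^{-1}D_0\xi+t^{-\frac9{10}}D(V-\bar V).
\end{equation}
Hence $\xi$ is constant along the flow of the field
$$V_*=\bar V-t^{-\frac1{10}}D^{-1}D_0\xi,$$
whose divergence is $-J'/J$. Choose a real function $\chi(\xi,z)$, smooth and compactly supported in $\{|\xi|<1,\,|z|<\varrho/2\}$, with $\int\chi^2=1$. Then the envelope
$$A=J^{\frac12}\chi(\xi,z)$$
satisfies
\begin{equation}
\label{CONT}
\|A(t)\|=1,\qquad\partial_tA^2+{\rm div}(A^2V_*)=0.
\end{equation}

\subsection{The amplitudes}
We share the density $A^2$ among the directions $V_j$ so that the mean velocity is $V_*$. For $x\in P(t)$, define
$$c_j=\sqrt{p_j}\,\big(1-t^{-\frac1{10}}\,Y_j\cdot Q^{-1}D_0\xi\big)^{\frac12}$$
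if $j\in I(t)$, and $c_j=0$ otherwise. Set
$$g_j=(\partial_t+V_j\cdot\nabla)(Ac_j).$$

\begin{lemma}
\label{AMP}
The vector $c=(c_j)$ is balanced, and $c_j\approx1$ for full indices. Moreover,
$$c\cdot g=0\qquad\text{and}\qquad|g|\leq Ct^{-\frac9{10}}J^{\frac12}.$$
Each derivative of $A,c_j,g_j$ is bounded on $P(t)$ by a power of $t$, uniformly in $j$.
\end{lemma}

\begin{proof}
Since $\sum p_jY_j=0$, we have $\sum c_j^2=1$. Also $c_j=\sqrt{p_j}\,(1+O(t^{-1/10}))$, and at least ten of the $p_j$ equal the largest one. This proves the first assertion. By the definition of $Q$,
$$\sum_jc_j^2Y_j=-t^{-\frac1{10}}D_0\xi,\qquad\text{that is,}\qquad\sum_jc_j^2V_j=V_*.$$
Thus \eqref{CONT} reads
$$0=\sum_j(\partial_t+V_j\cdot\nabla)(A^2c_j^2)=2A\,c\cdot g.$$
By continuity, $c\cdot g=0$ on the support of $A$, and $g=0$ outside it. Finally, $Ac_j$ is $J^{1/2}$ times a function of $(t,\xi,z)$ that stays bounded under repeated application of $t\partial_t$, $\partial_\xi$ and $\partial_z$. Together with \eqref{XI}, this gives the estimate for $g$. The polynomial bounds follow in the same way.
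\end{proof}

\section{The Approximate Solution}
\label{S7}

\noindent
We now attach a fast phase to each direction. Let $n_j\in\{1,\dots,13\}$ be congruent to $j$ modulo $13$. For a large constant $\Lambda$, set
$$k_j=2^{\Lambda jn_j},\qquad\vartheta_j(t,x)=k_j(t-V_j\cdot x).$$
For $j\in I(t)$ we have $k_j\approx t^{\Lambda n_j}$, and the $n_j$ are distinct. From now on, multiplicative constants and $t_*$ may depend on $\Lambda$.

By a {\it profile} we mean a real smooth function $\Phi(t,x,\theta)$, independent of $\Lambda$, with the following properties. At time $t$, it is supported in $x\in P(t)$ and depends only on the phases $\theta_j$ with $j\in I(t)$. Moreover, for some $M$,
$$|\nabla_{t,x}^l\nabla_\theta^n\Phi|\leq C_nt^{M+\frac25n},\qquad l\leq2,\quad n\geq0.$$
We write $\Phi^\circ(t,x)=\Phi(t,x,\vartheta(t,x))$, and $\Phi_m(t,x)$ for the Fourier coefficients of $\Phi$ in $\theta$. The next lemma is a version of the usual removal of nonresonant terms in multiphase geometric optics (see e.g.\ \cite{JMR}).

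\begin{lemma}
\label{OSC}
Let $\Phi$ be a profile. For all sufficiently large $\Lambda$ the following hold.
\begin{itemize}
\item[{\rm (i)}] $\int\Phi^\circ\,\dd x=\int\Phi_0\,\dd x+O(t^{-2})$.
\smallskip
\item[{\rm (ii)}] If $M_j\Phi=0$ for all $j$, there is a real smooth function $\Psi(t,x)$, supported in $x\in P(t)$, such that
$$|\square\Psi-\Phi^\circ|+|\nabla_{t,x}\Psi|\leq Ct^{-2}.$$
\end{itemize}
\end{lemma}

\begin{proof}
The coefficient $\Phi_m$ and its derivatives vanish unless the multi-index $m$ is supported in $I(t)$. Since $|\Phi_m|\leq C_nt^M(t^{2/5}/|m|)^n$ for $m\neq0$, the terms with $|m|\geq t$ contribute $O(t^{-2})$ to $\Phi^\circ$. There are $O(t^{13})$ multi-indices with $0<|m|\leq2t$. For one of them, let $k$ be the largest $k_j$ with $m_j\neq0$. All the other frequencies involved are $O(kt^{-\Lambda})$. Hence, if $\Lambda>2$,
$$|\partial_s(m\cdot\vartheta)|\geq k/2\geq t^\Lambda/C,\qquad|\nabla_{t,x}(m\cdot\vartheta)|\leq Ctk.$$
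One integration by parts in $s$ proves (i), provided $\Lambda\geq M+15$.

In case (ii), $\Phi_m=0$ unless $m$ has at least two nonzero entries. We have $\square\e^{\ii m\cdot\vartheta}=-\sigma_m\e^{\ii m\cdot\vartheta}$, with the constant
$$\sigma_m=2\sum_{i<j}m_im_jk_ik_j(1-V_i\cdot V_j).$$
Here $1-V_i\cdot V_j\approx t^{-2q}$. Let $k'$ be the second largest frequency involved. The term containing $kk'$ has modulus at least $kk't^{-2q}/C$, whereas all the others are $O(kk't^{2-\Lambda-2q})$. Therefore
$$|\sigma_m|\geq kt^{\Lambda-2q}/C.$$
Summing over the multi-indices with at least two nonzero entries, we define
$$\Psi=-\sum_m\varphi(|m|/t)\,\frac{\Phi_m}{\sigma_m}\,\e^{\ii m\cdot\vartheta}.$$
The sum is locally finite. In $\square\Psi$, the terms where both derivatives fall on the exponential add up to $\Phi^\circ+O(t^{-2})$. Every other term of $\square\Psi$, and every term of $\nabla_{t,x}\Psi$, is $O(t^{M+1+2q-\Lambda})$. So (ii) holds for $\Lambda\geq M+2q+16$.
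\end{proof}

\begin{proposition}
\label{APP}
There are real smooth functions $w,f,r,\alpha$ on $[t_*,\infty)\times\R^d$, supported in $x\in P(t)$, such that $\square w=f+r$ and
\begin{gather}
\label{P1}
\|w_t\|^2+\|\nabla w\|^2=1+O(t^{-2}),\qquad\|r\|\leq Ct^{-2},\\
\label{P2}
\int_{\R^d}\Big(\alpha w_t^2+\frac{f^2}\alpha\Big)\dd x\leq Ct^{-\frac{11}{10}},\\
\label{P3}
0\leq\alpha\leq t^{-\frac12},\qquad|\nabla_{t,x}\alpha|\leq Ct^C.
\end{gather}
\end{proposition}

\begin{proof}
Let $\eta=t^{-1/5}$ and $v=\sum c_j\cos\theta_j$. Let $F(t,x,\theta)$ be given by Lemma~\ref{FORCE}, with the vectors $c,g$ of Lemma~\ref{AMP}. By these two lemmas,
$$\Phi=F-\sum_jg_j\cos\theta_j$$
is a profile with $M_j\Phi=0$ for all $j$. Choose a smooth cutoff $0\leq\chi_1(\xi,z)\leq1$, compactly supported in $\{|\xi|<1,\,|z|<\varrho/2\}$ and equal to $1$ on the support of $\chi$. Two more profiles are
$$\Theta=J\chi_1\varphi(v/\eta),\qquad\Xi=A^2v^2+A^2\Big|\sum_jc_jV_j\cos\theta_j\Big|^2.$$
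We fix $\Lambda$ so large that Lemma~\ref{OSC} applies to $\Phi,\Theta,\Xi$, and that the derivatives of order at most two of $Ac_j/k_j$ are $O(t^{-2})$. With $\Psi$ from Lemma~\ref{OSC}, set
$$w=\sum_j\frac{Ac_j}{k_j}\sin\vartheta_j+2\Psi,\qquad f=2F^\circ,\qquad\alpha=t^{-\frac12}J^{-1}\Theta^\circ.$$
Then \eqref{P3} holds, because $k_j\leq Ct^{13\Lambda}$ for $j\in I(t)$. Since $|V_j|=1$,
$$\square\Big(\frac{Ac_j}{k_j}\sin\vartheta_j\Big)=2g_j\cos\vartheta_j+\frac{\square(Ac_j)}{k_j}\sin\vartheta_j.$$
Thus $r=\square w-f$ is $O(t^{-2})$ on $P(t)$, a set of bounded measure. Likewise,
$$w_t=Av^\circ+O(t^{-2}),\qquad\nabla w=-A\sum_jc_jV_j\cos\vartheta_j+O(t^{-2}).$$
As $\Xi_0=A^2$, Lemma~\ref{OSC}(i) and \eqref{CONT} complete the proof of \eqref{P1}.

The law of $\cos\theta_j$ has density in $L^{3/2}(\R)$, and the convolution of three such densities is bounded. Using three full indices, we see that the law of $v$ has a uniformly bounded density. Hence $\Theta_0\leq CJ\chi_1\eta$, and Lemma~\ref{OSC}(i) gives
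\begin{equation}
\label{LAYER}
\int_{\R^d}J\alpha\,\dd x\leq Ct^{-\frac12}\eta=Ct^{-\frac7{10}}.
\end{equation}
Where $\alpha\neq0$ we have $|v^\circ|\leq2\eta$, so that $w_t^2\leq Ct^{-2/5}J$. Where $f\neq0$ we have $\alpha=t^{-1/2}$ and
$$f^2\leq C|g|^2\eta^{-2}\leq Ct^{-\frac75}J.$$
Consequently,
$$\alpha w_t^2+\frac{f^2}\alpha\leq Ct^{-\frac25}J\alpha,$$
and \eqref{P2} follows from \eqref{LAYER}.
\end{proof}

\section{Lack of Stability}
\label{S8}

\noindent
This section contains the proof of Theorem~B. By the assumption on $T/\ell$, there is $\nu>0$ such that
\begin{equation}
\label{DIO}
|nT-2m\ell|\geq\frac1{C(|n|+|m|)^\nu},\quad\forall(n,m)\in\Z^2\setminus\{0\}.
\end{equation}
We apply Proposition~\ref{APP} with $\varrho$ as in \eqref{CYL}, and with $q\geq2$ so large that
$$2q-1>\nu\qquad\text{and}\qquad\kappa(q-1)\geq2.$$
Let $t_0\geq2t_*$ be a large integer multiple of $T$ with ${\rm dist}(t_0,\ell\Z)\geq\ell/4$. Arbitrarily large such values exist, since $T/\ell$ is irrational. The constants below do not depend on $t_0$.

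Denote by $\GG$ the group of maps
$$\gamma(s,y,z)=(\pm s+2m\ell,y,z),\quad m\in\Z,$$
and by ${\rm sgn}\,\gamma$ the sign in this formula. Set
$$\KK=\{(t,x):\,t\geq t_0/2,\ x\in P(t)\}.$$

\begin{lemma}
\label{SEP}
If $t_0$ is large, there is a set $Z\subset\R$ of measure at most $C/t_0$ with the following property. Suppose that $(t,x)$ and $(t+nT,\gamma x)$ both belong to $\KK$, for some $n\in\Z$ and $\gamma\in\GG$.
\begin{itemize}
\item[{\rm (i)}] If $\gamma$ is a translation, then $n=0$ and $\gamma$ is the identity.
\smallskip
\item[{\rm (ii)}] If $\gamma$ is a reflection, then $t\in Z$.
\end{itemize}
\end{lemma}

\begin{proof}
The two points have the same coordinate $y$. By \eqref{LOC}, $t+nT\approx t$, and so $|n|\leq Ct$. If $\gamma$ is a translation, the second relation in \eqref{LOC} gives
$$|nT-2m\ell|\leq Ct^{1-2q}.$$
Then $|m|\leq Ct$, and \eqref{DIO} forces $n=m=0$. If $\gamma$ is a reflection, we get instead
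$$|2t+nT-2m\ell|\leq Ct^{1-2q},\qquad|n|+|m|\leq Ct.$$
Let $Z$ be the set of $t\geq t_0/2$ for which these two inequalities have a solution $(n,m)$. The measure of $Z\cap[R,2R]$ is at most $CR^2R^{1-2q}\leq C/R$. Summing over dyadic intervals finishes the proof.
\end{proof}

Let $\tilde\alpha=(1-\varphi(2t/t_0))\alpha$ for $t\geq t_0/2$, and $\tilde\alpha=0$ otherwise. This function is smooth, is supported in $\KK$, and equals $\alpha$ for $t\geq t_0$. The additional damping is
$$b(t,x)=\sum_{n\in\Z}\,\sum_{\gamma\in\GG}\tilde\alpha(t+nT,\gamma x).$$
It is $T$-periodic and $\GG$-invariant.

\begin{lemma}
\label{HOL}
The function $b$ is H\"older continuous on $\R\times\R^d$, and $0\leq b\leq Ct_0^{-1/2}$. Moreover, $b(t,x)=\alpha(t,x)$ if $t\geq t_0$, $t\notin Z$ and $x\in P(t)$.
\end{lemma}

\begin{proof}
Two elements of $\GG$ with the same sign differ by a translation. By Lemma~\ref{SEP}(i), at most two of the points $(t+nT,\gamma x)$ lie in $\KK$. The bound on $b$ now follows from \eqref{P3}, and the last assertion from Lemma~\ref{SEP}.

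By \eqref{LOC}, the sum is locally finite in $\{y>0\}$, vanishes unless $0<y<1$, and involves only times $t+nT\approx y^{-1/(q-1)}$. Hence \eqref{P3} yields $\mu>0$ and $M\geq1$ such that
$$b\leq Cy^\mu,\qquad|\nabla_{t,x}b|\leq Cy^{-M},\qquad\forall y>0.$$
Take two points at distance $h\leq1$. If both have $y\geq h^{1/(2M)}$, the values of $b$ differ by at most $Ch^{1/2}$. Otherwise both have $y\leq2h^{1/(2M)}$, and the values differ by at most $Ch^{\mu/(2M)}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $a=a_0+b$. For a function $\psi$ supported in $x\in P(t)$, and for $t\geq t_0$, put
$$\psi^\sharp(t,x)=\sum_{\gamma\in\GG}({\rm sgn}\,\gamma)\,\psi(t,\gamma x)\quad\text{in }\CC,\qquad\psi^\sharp=0\quad\text{in }\Omega\setminus\CC.$$
At each point, at most two terms are nonzero. The function $W=w^\sharp$ is smooth on $\overline\CC$. It vanishes at $s=0$ and $s=\ell$ by symmetry, and near the lateral boundary of $\CC$ by \eqref{LOC} and the definition of $P(t)$. In view of \eqref{CYL}, it is a finite energy solution of the Dirichlet problem
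$$\square W=f^\sharp+r^\sharp\quad\text{in }\Omega.$$

We estimate the terms of Lemma~\ref{COMP} by unfolding the integrals. First, $\|r^\sharp\|\leq Ct^{-2}$. Next, $a(t,x)\geq\alpha(t,\gamma x)$ for every $\gamma$, so that
$$\int_\Omega\frac{(f^\sharp)^2}a\,\dd x\leq2\int_{\R^d}\frac{f^2}\alpha\,\dd x\leq Ct^{-\frac{11}{10}}.$$
Finally, $|y|^\kappa\leq Ct^{-2}$ on $P(t)$. By \eqref{P1}, \eqref{P2} and Lemma~\ref{HOL},
$$\int_\Omega aW_t^2\,\dd x\leq2\int_{\R^d}\big(C|y|^\kappa+b\big)w_t^2\,\dd x\leq Ct^{-\frac{11}{10}}+C\mathbf 1_Z(t).$$
Thus the solution $u$ of \eqref{EQ} with the same data as $W$ at $t_0$ satisfies
$$\|(u,u_t)-(W,W_t)\|_\HH\leq Ct_0^{-\frac1{20}},\quad\forall t\geq t_0.$$

Whenever ${\rm dist}(t,\ell\Z)\geq\ell/4$, the set $P(t)$ lies strictly between two consecutive hyperplanes $s\in\ell\Z$. At such times $W$ and $W_t$ belong to $C_c^\infty(\Omega)$, and $W$ has the same energy as $w$. This applies to $t_0$ and to a sequence of times going to infinity. From \eqref{P1} and the monotonicity of the energy, we conclude that
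$$2E(t_0)=1+O(t_0^{-2}),\qquad\inf_{t\geq t_0}2E(t)\geq1-Ct_0^{-\frac1{20}}.$$
For $t_0$ large, $b\leq\eps$ and $E(t)\geq(1-\eps)E(t_0)$ for all $t\geq t_0$. Since $t_0$ is a multiple of $T$, the function $u(t_0+\cdot)$ solves \eqref{EQ} and has the required properties.
\end{proof}

\section{Flat Tori}
\label{S9}

\noindent
Lemma~\ref{COMP} holds on $\T^d$ as well, with $\|\cdot\|_\HH$ understood as a seminorm. Suppose that $\T^d$ contains an isometric copy of $\{|y|<\varrho\}/\Gamma$, where $\Gamma$ is a lattice in the hyperplane $\{y=0\}$, and that $a_0\leq C|y|^\kappa$ there. Suppose also that, for some $\nu>0$,
\begin{equation}
\label{DIO2}
|nT-\lambda\cdot e_1|\geq\frac1{C(|n|+|\lambda|)^\nu},\quad\forall(n,\lambda)\in(\Z\times\Gamma)\setminus\{0\}.
\end{equation}
Then the conclusion of Theorem~B holds. Indeed, let $(t,x)$ and $(t+nT,x+\lambda)$ lie in $\KK$, with $\lambda\in\Gamma$. As in Lemma~\ref{SEP}, and since $z$ is bounded on $\KK$,
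$$|n|+|\lambda|\leq Ct,\qquad|nT-\lambda\cdot e_1|\leq Ct^{1-2q}.$$
By \eqref{DIO2}, $n=0$ and $\lambda=0$. So the argument of \S\ref{S8} applies with $\GG=\Gamma$ and $Z=\emptyset$, the functions $b$ and $W$ being extended by zero outside the slab.

\begin{proof}[Proof of Theorem C]
(i) Suppose that every geodesic meets $\{a_0>0\}$. By compactness, the averages of $a_0$ along all sufficiently long geodesic segments have a positive lower bound. The same is then true of any $a\geq a_0$, along unit speed geodesics starting at any time. For a bounded uniformly continuous damping on a closed manifold, this property implies exponential decay of the energy \cite[Theorem 1.1]{KLE}.

Conversely, suppose that $a_0$ vanishes on a geodesic. This geodesic is not dense, hence it is closed, say of length $2\ell$. Take it as the $s$-axis. A thin strip around it has the form above, with $\Gamma=2\ell\Z e_1$, and the H\"older continuity of $a_0$ gives $a_0\leq C|y|^\kappa$. Condition \eqref{DIO2} holds unless $T/\ell$ is rational or a Liouville number. Only countably many lengths occur, so the excluded periods form a null set.

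\smallskip
(ii) Take $y=x_d$ and $\Gamma=(2\pi\Z)^{d-1}$. We are free to choose any unit vector of $\R^{d-1}$ as $e_1$. For $\lambda\neq0$, the unit vectors satisfying
$$|nT-\lambda\cdot e_1|\leq(|n|+|\lambda|)^{-\nu}$$
form a set of spherical measure at most $C(|n|+|\lambda|)^{-\nu/2}$. These measures are summable if $\nu>2d$. Moreover, each equation $\lambda\cdot e_1=nT$ with $(n,\lambda)\neq0$ defines a null set. By the Borel--Cantelli lemma, \eqref{DIO2} holds for almost every choice of $e_1$.
\end{proof}

\end{document}
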